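\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title[The sharp remainder in the composition of operators]{The sharp remainder in the composition of global pseudodifferential operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the remainder in the composition theorem for global pseudodifferential operators of infinite order on $\Sch_\omega$. For every weight $\omega$, every $0<\rho\le1$ and every quantization, one explicit inequality is necessary and sufficient for the remainder to lie in a given class $\Sch_\nu$, or to vanish. We prove the corresponding result for the transpose. For the Gevrey weight of index $s$, the Kohn--Nirenberg operators form an algebra if and only if $\rho(2s-1)\le1$; otherwise we find the optimal Gelfand--Shilov class of the remainder.
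\end{abstract}

\maketitle

\section{Introduction}

In Shubin's global calculus \cite{Sh}, each derivative of a symbol gains a factor $\jb{(x,\xi)}^{-\rho}$, and the operators form an algebra. Operators of infinite order have a local calculus in Gevrey classes \cite{Z} and in the classes of Braun, Meise and Taylor \cite{BMT,FGJ}. Global versions of Shubin type are due to Prangoski \cite{P} for weight sequences, and to Asensio and Jornet \cite{AJ} for weight functions. See \cite{CoT} for a recent calculus of SG type.

By \cite[Theorem 5.7]{AJ}, the product of two operators with symbols in $\GS^{m_1,\omega}_\rho$ and $\GS^{m_2,\omega}_\rho$ is an operator of the calculus plus a remainder with kernel in Bj\"orck's space $\Sch_\omega$. Asensio \cite{A} extended this to all quantizations. Both proofs use cut-off functions in a non-quasianalytic class whose weight dominates $\omega(t^{1/\rho})$. They therefore require
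\begin{equation}\label{old}
\int_1^\infty\omega(t)\,t^{-1-\rho}\,dt<\infty .
\end{equation}
A function in $\Sch_\omega$ need not be a symbol, so these theorems do not decide whether the operators form an algebra. Composition without remainder is known for classes in which derivatives gain no decay \cite{CT,ACT}, and for entire symbols of order two and minimal type (see \cite{So}). Cappiello and Toft \cite{CT} point to the lack of cut-off functions as the obstacle to a symbolic calculus in quasianalytic classes.

The aim of this paper is to remove \eqref{old} and to identify the remainder. We associate with $\omega$ and $\rho$ explicit functions $\sigma_\lambda$; see \eqref{sigma}. Let $\nu$ be a weight function with $\omega=O(\nu)$, or let $\nu\equiv\infty$ and $\Sch_\nu=\{0\}$. Theorem~\ref{main} states that, in the $\tau$-quantization, the remainder can always be taken in $\Sch_\nu$ if and only if there is $\lambda\ge1$ with
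\begin{equation}\label{cond}
\min\{\omega(rR^{1/\rho}),\nu(R)\}\le\sigma_\lambda(R)+\lambda\,\omega\big(\ell_\tau(r,R)\,r^{1/\rho}\big)+\lambda,\qquad 1\le r\le R .
\end{equation}
Here $\ell_\tau(r,R)=r$ for $\tau\in\{0,1\}$, $\ell_{1/2}(r,R)=R$, and $\ell_\tau(r,R)=1$ otherwise. This has the following consequences.
\begin{itemize}
\item The theorem of \cite{AJ} holds for all $\omega$ and $\rho$. Under \eqref{old}, its remainder improves to $\Sch_\nu$ with $\nu(t)=\omega(t^{1/\rho})$.
\item For $\rho=1$, the Weyl product never needs a remainder. In all other cases of the range \eqref{old}, the operators form an algebra if and only if $\omega(t^2)=O(\omega(t))$.
\item For $\omega(t)\sim t^{1/s}$ and $(\rho,\tau)\ne(1,\frac12)$, they form an algebra if and only if $\rho(2s-1)\le1$. Otherwise, the optimal Gelfand--Shilov index of the remainder is $\rho s$ if $\rho s\ge1$, and $\rho(s-1)/(1-\rho)$ if $\rho s<1$.
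\end{itemize}
Quasianalytic $\nu$ are covered when $\omega(t)=o(t^{2\rho/(1+\rho)})$. We do not treat the reduction of general amplitudes to symbols.

The method is to cut off the Fourier transform of a symbol instead of the symbol itself. The decay of this Fourier transform comes from a variable-scale form of an argument of Bang \cite{Ba}; see also \cite{NSV}. It is matched by cut-off functions of a kind familiar from Whitney extension theory \cite{BBMT,R}.

Section~\ref{s2} contains these two tools. In Section~\ref{s3} we decompose the symbols and define the operators. Section~\ref{s4} gives the asymptotic expansion. In Section~\ref{s5} we prove the theorems on the composition and the transpose, and derive the consequences above.

\section{Preliminaries}\label{s2}

We fix $0<\rho\le1$ and put $\theta=2\rho/(1+\rho)$. We write $\jb z=(1+|z|^2)^{1/2}$, $D=-i\partial$ and $\hat f(\zeta)=\F f(\zeta)=\int f(z)e^{-iz\zeta}dz$. The \emph{spectrum} of $f$ is the support of $\hat f$.

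\begin{defin}[\cite{BMT}]
A \emph{weight function} is a continuous increasing $\omega:[0,\infty)\to[0,\infty)$, vanishing on $[0,1]$, such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)=O(\omega(t))$ as $t\to\infty$;
\item[$(\beta)$] $\int_1^\infty\omega(t)t^{-2}dt<\infty$;
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$;
\item[$(\delta)$] $\varphi(t)=\omega(e^t)$ is convex.
\end{itemize}
\end{defin}

We fix a weight function $\omega$ and set $\omega(z)=\omega(|z|)$. Note that $\omega(t)=o(t)$. With $\varphi^*$ the Young conjugate of $\varphi$, let
\[
N_\lambda(t)=e^{\lambda\varphi^*(t/\lambda)}=\sup_{r\ge1}r^te^{-\lambda\omega(r)},\qquad t\ge0 .
\]
This function is increasing and log-convex in $t$, and decreasing in $\lambda$. The following facts are standard consequences of $(\alpha)$, $\omega(t)=o(t)$ and $\varphi^{**}=\varphi$; compare \cite[Section 2]{AJ}.

\begin{lema}\label{basic}
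\begin{enumerate}
\item $N_{2\lambda}(s+t)\le N_\lambda(s)N_\lambda(t)\le N_\lambda(s+t)$.
\item Given $\lambda$ and $H$, there are $\mu$ and $C$ with $H^tN_\mu(t)\le CN_\lambda(t)$ and $H^kk!\le CN_\lambda(k)$.
\item If $T\ge1$ and $0<a\le1$, then $e^{-\lambda\omega(T)}\le\inf_{k\in\N_0}N_\lambda(ak)T^{-ak}\le Te^{-\lambda\omega(T)}$.
\end{enumerate}
\end{lema}

The letters $H$ and $C$ denote large constants which may change at each occurrence. They never depend on points, on orders of derivatives, or on the scales $r,R$. The constant $C$ may depend on the parameters $\lambda,\mu\ge1$, but $H$ may not. When an estimate holds for every $\lambda$, we use $(\alpha)$ and Lemma~\ref{basic}(2) to absorb constants by enlarging $\lambda$.

The space $\D_{(\omega)}$ consists of the compactly supported $f$ with $|\partial^\beta f|\le CN_\lambda(|\beta|)$ for every $\lambda$. It contains non-zero functions $f\ge0$ with arbitrarily small support \cite{BMT}. Suppose that $\hat f\in\D_{(\omega)}$ is supported in $|\zeta|\le R$, with $R\ge1$. Cauchy's inequalities give $|\partial^\beta(\zeta^\alpha\hat f)|\le C_f(2R)^{|\alpha|}N_\lambda(|\beta|)$. Hence, for every $\lambda$,
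\begin{equation}\label{PW}
|\partial^\alpha f(z)|\le C_f(2R)^{|\alpha|}e^{-\lambda\omega(\jb z)} .
\end{equation}
For an increasing $\nu$ with $(\alpha)$ and $(\gamma)$, let $\Sch_\nu$ be the Fr\'echet space defined by the norms
\[
|f|_{\nu,\lambda}=\sup e^{\lambda\nu}|f|+\sup e^{\lambda\nu}|\hat f|,\qquad\lambda\ge1 .
\]
For a weight function this is Bj\"orck's space; see \cite{Bj} and \cite[Theorem 4.8]{BJO}. We put $\Sch_\infty=\{0\}$.

Let $\kappa(t)=\int_1^\infty\omega(ts)s^{-2}ds$, so that $\omega(t)\le\kappa(t)=o(t)$. For $R\ge1$ we define
\begin{equation}\label{sigma}
\sigma_\lambda(R)=\lambda\omega(R^{1/\rho})+\sup_{t\ge0}\big(\lambda\kappa(t)-tR^{1-1/\rho}\big),\qquad
\Omega_R(z)=\omega\big(\jb zR^{1/\rho}\big).
\end{equation}
The function $\sigma_\lambda(R)$ increases in $\lambda$ and $R$, and $e^{\sigma_1(R)}$ grows faster than every power of $R$. Moreover, $H\sigma_\lambda\le\sigma_{H\lambda}$, and $\sigma_\lambda(HR)\le\sigma_\mu(R)+C$ for large $\mu$. Since $\kappa(t)=t\int_t^\infty\omega(s)s^{-2}ds\le\omega(T)+t\kappa(T)/T$ for all $t,T>0$, we have
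\begin{equation}\label{sigup}
\sigma_\lambda(R)\le\lambda\omega(R^{1/\rho})+\lambda\omega(T)\qquad\text{if }\ \lambda\kappa(T)\le TR^{1-1/\rho}.
\end{equation}

The quotients $t_j=N_\lambda(j)/N_\lambda(j-1)\ge1$ increase with $j$. Put
\[
\omega_\lambda(t)=\sum_{j\ge1}\log^+\frac t{t_j}=\sup_{k\in\N_0}\log\frac{t^k}{N_\lambda(k)},\qquad S_\lambda(t)=\sum_{j\ge1}\min\Big\{1,\frac t{t_j}\Big\}.
\]
Termwise integration gives $\int_1^\infty\omega_\lambda(ts)s^{-2}ds=\omega_\lambda(t)+S_\lambda(t)$. By Lemma~\ref{basic}(3), $\lambda\omega-\log^+\le\omega_\lambda\le\lambda\omega$. Therefore
\begin{equation}\label{kap}
(\lambda-1)\kappa(t)-C\le\omega_\lambda(t)+S_\lambda(t)\le\lambda\kappa(t).
\end{equation}

The function $b$ in the next proof is a weighted version of Bang's norm \cite{Ba,NSV}.

\begin{lema}\label{flat}
Let $\rho<1$, $R\ge1$ and $g\in C^\infty([R,\infty))$. Suppose that, for every $k$, the function $s^{k/\rho}|g^{(k)}(s)|$ is bounded by $N_\lambda(k)$ and tends to zero at infinity. Then, with constants independent of $g$,
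\[
|g(R)|^2\le C\exp\big(HtR^{1-1/\rho}-(\lambda-1)\kappa(t)\big),\qquad t>0 .
\]
\end{lema}

\begin{proof}
Put $\epsilon=R^{1-1/\rho}$ and assume $g(R)\ne0$. For $k\ge1$, Taylor's formula at infinity gives
\[
|g(R)|\le\frac{N_\lambda(k)}{(k-1)!}\int_R^\infty s^{k-1-k/\rho}ds=\frac{\rho}{1-\rho}\,\frac{N_\lambda(k)\epsilon^k}{k!}\le HN_\lambda(k)t^{-k}e^{\epsilon t}.
\]
The last bound also holds for $k=0$. Hence $|g(R)|\le He^{\epsilon t-\omega_\lambda(t)}$.

The function $b(s)=\max_ke^{-k}s^{k/\rho}|g^{(k)}(s)|/N_\lambda(k)$ is continuous, is at most $1$, and tends to zero. Let $L\ge0$ be the least integer with $e^{-L}\le b(R)$, so that $|g(R)|\le e^{1-L}$. For $j\ge L$, let $s_j$ be the largest point at which $b=e^{-j}$. Then $s_j<s_{j+1}$, and $b\le e^{-j}$ on $[s_j,\infty)$. The maximum defining $b(s_j)$ is attained at some $k\le j$. Integrating $g^{(k+1)}$ over $[s_j,s_{j+1}]$, we find
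\[
e^{-j}\le e^{-j-1}+e^{1-j}\,t_{j+1}\int_{s_j}^{s_{j+1}}s^{-1/\rho}ds .
\]
Thus $\sum_{j>L}1/t_j\le5\int_R^\infty s^{-1/\rho}ds\le H\epsilon$. It follows that $S_\lambda(t)\le L+H\epsilon t$, and so $|g(R)|\le e^{1+H\epsilon t-S_\lambda(t)}$. Multiply the two bounds for $|g(R)|$ and apply \eqref{kap}.
\end{proof}

We recall \cite[Theorem 1.4.2]{H}. Let $Y\subset\R^n$ be compact, and let $\delta_1\ge\delta_2\ge\dots>0$ satisfy $\sum\delta_j<\delta$. Then there is a smooth $0\le\phi\le1$, equal to $1$ on $Y$ and supported in the $\delta$-neighbourhood of $Y$, with
\begin{equation}\label{Hor}
|\partial^\beta\phi|\le H^{|\beta|}(\delta_1\cdots\delta_{|\beta|})^{-1},\qquad H=H(n).
\end{equation}

\begin{lema}\label{cut}
For $R,\lambda\ge1$ there is $\chi_{R,\lambda}\in\D_{(\omega)}(\R^n)$, with values in $[0,1]$, equal to $1$ on $|\zeta|\le R$ and supported in $|\zeta|\le2R$, such that
\[
|\partial^\beta(\zeta^\alpha\chi_{R,\lambda})|\le(HR)^{|\alpha|}H^{|\beta|}N_\lambda(|\beta|)R^{-|\beta|/\rho}e^{\sigma_\lambda(R)} .
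\]
\end{lema}

\begin{proof}
Put $\epsilon=R^{1-1/\rho}$, and let $t\ge1$ be the least number with $S_\lambda(t)\le\epsilon t$. Either $t=1$ and $\omega_\lambda(t)=0$, or $S_\lambda(t)=\epsilon t$. In both cases \eqref{kap} gives $\omega_\lambda(t)\le\sigma_\lambda(R)$. The numbers $\delta_j=R^{1/\rho}/(4\max\{t,t_j\})$ decrease and have sum at most $R/4$. In particular $\delta_j\le R/j$. So $Q_k=(\delta_1\cdots\delta_k)^{-1}$ satisfies
\[
k!R^{-k}\le Q_k\le4^kN_\lambda(k)R^{-k/\rho}e^{\omega_\lambda(t)},\qquad Q_iQ_k\le Q_{i+k}.
\]
Take $\phi$ as in \eqref{Hor}, with $Y=\{|\zeta|\le5R/4\}$ and $\delta=R/2$. Convolve it with a non-negative function in $\D_{(\omega)}$ of integral $1$, supported in $|\zeta|\le1/4$. On $|\zeta|\le2R$ we have $|\partial^\gamma\zeta^\alpha|\le(3R)^{|\alpha|}Q_{|\gamma|}$, and Leibniz's rule finishes the proof.
\end{proof}

\begin{lema}\label{inv}
Given $\lambda$ and $H$, the following holds for all large $\mu$. If $f$ is supported in a ball of radius $HR$ and $|\partial^\beta f|\le H^{|\beta|}N_\mu(|\beta|)R^{-|\beta|/\rho}$ for all $\beta$, then $|\F^{-1}f|\le Ce^{\sigma_\mu(R)-\lambda\Omega_R}$.
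\end{lema}

\begin{proof}
For $|z|\le1$, use $|\F^{-1}f|\le CR^n$ and $\lambda\Omega_R(z)\le\frac12\sigma_\mu(R)+C$. For $|z|\ge1$, integration by parts gives $|\F^{-1}f(z)|\le CR^nN_{\lambda+1}(k)(\jb zR^{1/\rho})^{-k}$ for every $k$. Now apply Lemma~\ref{basic}(3).
\end{proof}

\begin{cor}\label{kernel}
For every $\lambda$ there is $\mu$ with the following property. For each $R\ge1$ there is a cut-off $\chi_R$ from Lemma~\ref{cut} such that $\Phi_R=\F^{-1}\chi_R$ satisfies
\[
|\partial^\alpha\Phi_R|+\big|\partial^\alpha|\Phi_R|^2\big|\le C(HR)^{|\alpha|}e^{\sigma_\mu(R)-\lambda\Omega_R},\qquad
|\Phi_R(z)|\ge R^n/H\ \text{ if }|z|\le\tfrac1{2R}.
\]
\end{cor}

\begin{proof}
The upper bound follows from Lemmas~\ref{cut} and \ref{inv}. For the lower bound, note that $\cos(z\zeta)\ge\cos1$ on the support of $\chi_R$.
\end{proof}

\section{Pseudodifferential operators}\label{s3}

From now on $z=(x,\xi)\in\R^{2d}$. We put $w(z)=\omega(x)+\omega(\xi)$ and $h_\lambda(j)=N_\lambda(\rho j)\jb z^{-\rho j}$, omitting $z$ from the notation. Lemma~\ref{basic}(1) holds for $h_\lambda$ as well. Since $e^{n\rho\varphi^*(j/n)}=N_{n\rho}(\rho j)$, the following is \cite[Definition 3.1]{AJ}.

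\begin{defin}
For $m\in\R$, the class $\GS^m=\GS^{m,\omega}_\rho$ consists of the $p\in C^\infty(\R^{2d})$ such that $|\partial^\alpha p|\le Ch_\lambda(|\alpha|)e^{mw}$ for every $\lambda$.
\end{defin}

We put $\GS^\infty=\bigcup_m\GS^m$ and $\G=\bigcap_m\GS^m$. Then $\G\subset\Sch_\omega$, and $\G$ is a Fr\'echet space with the norms
\[
\|p\|_\lambda=\sup_{\alpha,z}|\partial^\alpha p(z)|\,e^{\lambda\omega(\jb z)}/h_\lambda(|\alpha|).
\]

\begin{lema}\label{toG}
Given $\lambda$ and $H$, there are $\mu$ and $C$ with $(HR)^je^{-\mu\Omega_R(z)}\le CR^{-1}h_\lambda(j)e^{-\lambda\omega(\jb z)}$. In particular, $|\partial^\alpha f|\le(HR)^{|\alpha|}e^{-\mu\Omega_R}$ for all $\alpha$ implies $\|f\|_\lambda\le C/R$.
\end{lema}

\begin{proof}
We have $(HR)^j\jb z^{\rho j}\le N_\lambda(\rho j)\exp\big(\lambda\omega(\jb z(HR)^{1/\rho})\big)$. Now use $(\alpha)$ and $(\gamma)$.
\end{proof}

Fix $\chi=\chi_{1,1}$ and $\Phi=\F^{-1}\chi$. For a symbol $p$, write $p^0=\Phi*p$ and $p^\infty=p-p^0$.

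\begin{prop}\label{split}
If $p\in\GS^m$, then $p^\infty\in\G$ and, for every $\lambda$,
\begin{equation}\label{low}
|\partial^\alpha p^0|\le CH^{|\alpha|}h_\lambda(i)e^{mw},\qquad 0\le i\le|\alpha| .
\end{equation}
Moreover, $\GS^\infty\cap\Sch_\omega=\G$.
\end{prop}

\begin{proof}
Fix $z$ and $\alpha$, and put $T=\jb z$, $j=|\alpha|$. Let $0\le\phi\le1$ be equal to $1$ on the ball of centre $z$ and radius $T/4$. By \eqref{PW} for $\Phi$, we have for every $\mu$
\begin{equation}\label{far}
|\partial^\alpha p^0(z)|\le CH^je^{H\omega(T)},\qquad\big|\partial^\alpha\Phi*((1-\phi)p)(z)\big|\le CH^je^{-\mu\omega(T)} .
\end{equation}
Let $0\le k\le3T$ be an integer. By \eqref{Hor}, we can take $\phi$ supported in the concentric ball of radius $T/2$, with $|\partial^\gamma\phi|\le(Hk/T)^{|\gamma|}$ for $|\gamma|\le k$. We have $k/T\le3(k/T)^\rho$ and $k^{\rho i}\le N_\mu(\rho i)e^{\mu\omega(k)}\le Ce^kN_\mu(\rho i)$. So these derivatives are at most $CH^kh_\mu(|\gamma|)$. By Leibniz's rule, after absorbing $H^k$,
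\begin{equation}\label{near}
|\zeta|^k|\widehat{\phi p}(\zeta)|\le Ch_\mu(k)e^{H\omega(T)}\qquad\text{for every }\mu .
\end{equation}
Let $l$ be the first point at which the log-convex sequence $h_\mu$ is minimal. Then $h_\mu(l)\le Te^{-\mu\omega(T)}$. Also $1\ge h_\mu(l)\ge e^{\rho l-\mu\omega(eT)}$. Hence there is $T_0=T_0(\mu)\ge2d+1$ such that $l\le T$ when $T\ge T_0$.

Suppose $T\ge T_0$ and $j\le T$, and take $k=j+l+2d+1$. By \eqref{near} with $4\mu$,
\[
\big|\partial^\alpha\big(\phi p-\Phi*(\phi p)\big)(z)\big|\le\int_{|\zeta|\ge1}|\zeta|^j|\widehat{\phi p}|\,d\zeta\le Ch_\mu(j)h_\mu(l)e^{H\omega(T)} .
\]
With \eqref{far}, this gives
\[
|\partial^\alpha p^\infty(z)|\le C\big(h_\mu(j)+H^j\big)e^{-(\mu-H)\omega(T)} .
\]
If $T<T_0$ or $j>T$, then $e^{\mu\omega(T)}\le Ce^j$, and the same bound follows by estimating $p$ and $p^0$ separately. By Lemma~\ref{toG} with $R=1$, we get $p^\infty\in\G$. Hence $p^0\in\GS^m$.

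To prove \eqref{low}, take $\mu$ large compared with $\lambda$. If $j\le l$, then $h_\mu(j)\le h_\mu(i)\le h_\lambda(i)$, and we are done. If $j>l$ and $T\ge T_0$, then \eqref{far} and \eqref{near} with $k=l$ give $|\partial^\alpha p^0(z)|\le CH^je^{-(\mu-H)\omega(T)}$. For $T<T_0$ this bound follows from \eqref{far}. It implies \eqref{low}, because $e^{-\lambda\omega(T)}\le h_\lambda(i)$.

Finally, if also $p\in\Sch_\omega$, then $\widehat{p^0}\in\D_{(\omega)}$. So $p^0\in\G$ by \eqref{PW} and Lemma~\ref{toG}.
\end{proof}

\begin{prop}\label{fourier}
For every $\lambda$ there are $\mu$ and $C$ such that, for all $p\in\G$,
\[
|\partial^\beta\hat p(\zeta)|\le C\|p\|_\mu N_\lambda(|\beta|)R^{-|\beta|/\rho}e^{-\sigma_\lambda(R)},\qquad1\le R\le2\jb\zeta .
\]
\end{prop}

\begin{proof}
Hardy's inequality $b\|x^{b-1}f\|_{L^1}\le\|x^bf'\|_{L^1}$, for $b\ge1$, gives
\[
\frac{\beta!}{(\beta-\gamma)!}\|z^{\beta-\gamma}\partial^{\alpha-\gamma}p\|_{L^1}\le\|z^\beta\partial^\alpha p\|_{L^1},\qquad\gamma\le\alpha,\ \gamma\le\beta .
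\]
Hence $|\zeta^\alpha\partial^\beta\hat p|\le\|\partial^\alpha(z^\beta p)\|_{L^1}\le2^{|\alpha|}\|z^\beta\partial^\alpha p\|_{L^1}$. If $|\alpha|\le a$ and $|\beta|\le\rho a$, then $|z^\beta\partial^\alpha p|\le\|p\|_{2\mu}N_\mu(\rho a)e^{-\mu\omega(\jb z)}$. So, for every integer $a\ge|\beta|/\rho$,
\[
\jb\zeta^a|\partial^\beta\hat p(\zeta)|\le CH^a\|p\|_{2\mu}N_\mu(\rho a).
\]
Take $a=\lceil|\beta|/\rho\rceil+i$ and minimize over $i$. By Lemma~\ref{basic}, for every $\lambda$ there is $\mu$ with
\begin{equation}\label{f1}
|\partial^\beta\hat p(\zeta)|\le C\|p\|_\mu N_\lambda(|\beta|)\jb\zeta^{-|\beta|/\rho}e^{-\lambda\omega(\jb\zeta^{1/\rho})} .
\end{equation}
This proves the assertion if $\rho=1$ or $|\zeta|\le1$.

Let $\rho<1$ and $R=|\zeta|\ge1$. Put $\lambda'=H\lambda+1$, with $H\ge2$ as in Lemma~\ref{flat}. By \eqref{f1} with a larger parameter, the function
\[
g(s)=\frac{\partial^\beta\hat p(s\zeta/R)}{C\|p\|_\mu N_\lambda(|\beta|)R^{-|\beta|/\rho}e^{-\lambda\omega(R^{1/\rho})}},\qquad s\ge R,
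\]
satisfies the hypotheses of that lemma for $\lambda'$, if $\mu$ and $C$ are large. Thus $|g(R)|\le C\exp(tR^{1-1/\rho}-\lambda\kappa(t))$ for all $t$. This is the assertion for $R=|\zeta|$. The case $R\le2\jb\zeta\le3|\zeta|$ follows by enlarging $\lambda$.
\end{proof}

\begin{cor}\label{dyadic}
Every $p\in\G$ is the sum in $\G$ of a series $\sum_Rp_R$, with $R\in\{1,2,4,\dots\}$. The spectrum of $p_R$ lies in $|\zeta|\le2R$, and also in $|\zeta|\ge R/2$ if $R\ge2$. For every $\lambda$,
\begin{equation}\label{pR}
|\partial^\alpha p_R|\le C(HR)^{|\alpha|}e^{-\sigma_\lambda(R)-\lambda\Omega_R}.
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{fourier}, for each $\mu\in\N$ there is $C_\mu$ with
\[
|\partial^\beta\hat p(\zeta)|\le C_\mu N_\mu(|\beta|)R^{-|\beta|/\rho}e^{-4\sigma_\mu(R)},\qquad\jb\zeta\ge R/2 .
\]
Let the integers $\mu(R)$ increase to infinity so slowly that $C_{\mu(R)}=O(R)$. Put $\chi_R=\chi_{R,\mu(R)}$, $\chi_{1/2}=0$ and $\hat p_R=(\chi_R-\chi_{R/2})\hat p$. Fix $\lambda$ and a large $\mu$. If $R\ge2$ and $\mu(R/2)\ge\mu$, then Lemma~\ref{cut} gives
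\[
|\partial^\beta(\zeta^\alpha\hat p_R)|\le C(HR)^{|\alpha|}H^{|\beta|}N_\mu(|\beta|)R^{-|\beta|/\rho}e^{-2\sigma_\mu(R)},
\]
and Lemma~\ref{inv} gives \eqref{pR}. For the finitely many remaining $R$, use \eqref{PW}. The series converges in $\G$ by Lemma~\ref{toG}.
\end{proof}

Let $\tau\in\R$. For $\eta=(a,b)\in\R^{2d}$, put $U_\eta\psi(x)=e^{iax+i\tau ab}\psi(x+b)$. The $\tau$-quantization of $p$ is
\begin{align*}
\Op_\tau(p)\psi(x)&=(2\pi)^{-d}\iint e^{i(x-y)\xi}p((1-\tau)x+\tau y,\xi)\psi(y)\,dy\,d\xi\\
&=(2\pi)^{-2d}\langle\hat p(\eta),U_\eta\psi(x)\rangle .
\end{align*}
The operator $P(x,D)$ of \cite{AJ} is $(2\pi)^d\Op_0(p)$. The kernel of $\Op_\tau(p)$ is obtained from $p$ by a partial Fourier transform and a linear change of variables. So, for a weight function $\nu$, it lies in $\Sch_\nu$ exactly when $p$ does.

For $p\in\GS^\infty$, we have $\widehat{p^\infty}\in\Sch_\omega$, while $\widehat{p^0}$ is an ultradistribution supported in $|\eta|\le2$. Thus, for some $\lambda_0$,
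\begin{equation}\label{pair}
|\langle\widehat{p^0},f\rangle|\le C\sup_\gamma\sup_{|\eta|\le3}|\partial^\gamma f(\eta)|/N_{\lambda_0}(|\gamma|).
\end{equation}
If $\psi$ ranges over a bounded subset of $\Sch_\omega(\R^d)$, each seminorm of $\partial_\eta^\gamma U_\eta\psi$ is at most $CN_\lambda(|\gamma|)e^{C\omega(\eta)}$, for every $\lambda$. Hence $\Op_\tau(p)$ is continuous on $\Sch_\omega(\R^d)$, and Fubini's theorem applies to two such pairings. We have
\[
U_\eta U_{\eta'}=e^{i\eta\cdot B\eta'}U_{\eta+\eta'},\qquad B(a,b)=(-\tau b,(1-\tau)a).
\]
It follows that $\Op_\tau(p)\Op_\tau(q)=\Op_\tau(p\sh q)$, where $\sh=\sh_\tau$ is given by
\begin{equation}\label{prod}
\begin{split}
p\sh q(z)&=(2\pi)^{-4d}\big\langle\hat p(\eta)\otimes\hat q(\eta'),e^{iz(\eta+\eta')+i\eta\cdot B\eta'}\big\rangle\\
&=(2\pi)^{-2d}\big\langle\hat q(\eta),p(z+B\eta)e^{iz\eta}\big\rangle .
\end{split}
\end{equation}
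The last formula also holds with $p$ and $q$ interchanged and $B$ replaced by its transpose $B^t$. The product obeys Leibniz's rule, and the spectrum of $p\sh q$ lies in the sum of the spectra.

\section{Symbolic calculus}\label{s4}

The terms of the formal product are
\[
c_j(p,q)(z)=\frac{i^j}{j!}(D_u\cdot BD_v)^jp(u)q(v)\big|_{u=v=z}.
\]
For $\tau=0$ they are $\sum_{|\alpha|=j}\frac1{\alpha!}\partial_\xi^\alpha p\,D_x^\alpha q$.

\begin{defin}
We write $c\approx\sum c_j$ \emph{in order} $m$ if, for every $\lambda$,
\[
\Big|\partial^\alpha\Big(c-\sum_{j<M}c_j\Big)\Big|\le Ch_\lambda(|\alpha|+2M)e^{mw}\qquad\text{on }\R^{2d},
\]
for all $\alpha$ and all $M\ge0$, with $C$ independent of $M$.
\end{defin}

The case $M=0$ says that $c\in\GS^m$. The relation implies $c\sim\sum c_j$ in the sense of \cite[Definition 4.2]{AJ}. Indeed, $h_{2\lambda}(|\alpha|+2M)\le h_\lambda(|\alpha|+M)h_\lambda(M)$, and $h_{n\rho}(M)\le1$ in the region $\log\jb z\ge\frac nM\varphi^*(\frac Mn)$ used there. Adding an element of $\G$ to $c$ preserves the relation, because
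\begin{equation}\label{shift}
h_\mu(i)e^{-\mu\omega(\jb z)}\le h_\mu(i)h_\mu(k)\le h_\mu(i+k),\qquad i,k\ge0 .
\end{equation}

\begin{prop}\label{expansion}
Let $p\in\GS^{m_1}$, $q\in\GS^{m_2}$ and $m=m_1+m_2$. Then $p^0\sh q^0\approx\sum c_j(p,q)$ in order $m$.
\end{prop}

\begin{proof}
The power series of $e^{i\eta\cdot B\eta'}$ converges in the seminorms of \eqref{pair}. So $p^0\sh q^0=\sum_jc_j(p^0,q^0)$. The function $\partial^\alpha c_j(p^0,q^0)$ is a linear combination of products $\partial^\beta p^0\,\partial^\gamma q^0$ with $|\beta|+|\gamma|=|\alpha|+2j$. The moduli of the coefficients add up to at most $H^{|\alpha|+j}/j!$. For $j\ge M$, apply \eqref{low} to the two factors with indices $i_1+i_2=|\alpha|+2M$. This gives, for every $\mu$,
\[
|\partial^\alpha c_j(p^0,q^0)|\le C\frac{H^{|\alpha|+j}}{j!}h_\mu(|\alpha|+2M)e^{mw}.
\]
For $j<M$, consider $c_j(p,q)-c_j(p^0,q^0)=c_j(p^\infty,q)+c_j(p^0,q^\infty)$. Each term has a factor in $\G$, so by \eqref{shift} this difference satisfies the same bound. Sum over $j$ and absorb $H^{|\alpha|}$.
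\end{proof}

\begin{prop}\label{mixed}
If $p\in\G$ and $q\in\GS^\infty$, then $p\sh q^0$ and $q^0\sh p$ belong to $\G$.
\end{prop}

\begin{proof}
Write $p=\sum p_R$. For $|\eta|\le3$ and every $\mu$, \eqref{pR} and Leibniz's rule give
\[
\big|\partial_\eta^\gamma\partial_z^\alpha\big(p_R(z+B\eta)e^{iz\eta}\big)\big|\le C(HR)^{|\alpha|}H^{|\gamma|}\max_{k\le|\gamma|}k!\,(R\jb z)^{|\gamma|-k}\,e^{-\mu\Omega_R(z)} .
\]
By Lemma~\ref{basic}, this is at most $C(HR)^{|\alpha|}N_{\lambda_0}(|\gamma|)e^{-(\mu-H\lambda_0)\Omega_R(z)}$. Now \eqref{pair} for $q$, \eqref{prod} and Lemma~\ref{toG} give $\|p_R\sh q^0\|_\lambda\le C/R$ for every $\lambda$. Sum over $R$. For $q^0\sh p$, replace $B$ by $B^t$.
\end{proof}

\section{Composition of operators and the transpose operator}\label{s5}

\subsection{The space of remainders}

\begin{defin}
A function $\nu$ is \emph{admissible} in each of the following cases:
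\begin{itemize}
\item[(a)] $\nu\equiv\infty$;
\item[(b)] $\nu$ is a weight function and $\omega=O(\nu)$;
\item[(c)] $\nu\ge0$ is increasing and satisfies $(\alpha)$, $\omega=O(\nu)$, $\nu(t)=o(t^2)$ and $\omega(t)=o(t^\theta)$.
\end{itemize}
\end{defin}

For admissible $\nu$, the space $X=\G+\Sch_\nu\subset\Sch_\omega$ is a Fr\'echet space with the norms
\[
\|F\|_{X,\lambda}=\inf\{\|g\|_\lambda+|f|_{\nu,\lambda}:F=g+f,\ g\in\G,\ f\in\Sch_\nu\}.
\]

\begin{lema}\label{inX}
Fix $K\ge1$. Let $F$ have spectrum in $|\zeta|\le4R$, where $R\ge1$. Suppose that, for every $\lambda$,
\begin{align}
|\partial^\alpha F(z)|&\le C(HR)^{|\alpha|}e^{-\sigma_\lambda(R)-\lambda\Omega_R(z)}&&\text{if }\jb z\ge KR,\label{X1}\\
|\partial^\alpha F(z)|&\le C(HR)^{|\alpha|}e^{-\sigma_\lambda(R)-\lambda\min\{\Omega_R(z),\nu(R)\}}&&\text{for all }z.\label{X2}
\end{align}
Then $F\in X$, and $\|F\|_{X,\lambda}\le C/R$ for every $\lambda$. The constant depends on $F$ only through the constants in the hypotheses.
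\end{lema}

\begin{proof}
In case (a), apply Lemma~\ref{toG}. In the other cases, put
\[
E=\{z:\jb z\le KR,\ \Omega_R(z)>\nu(R)\}.
\]
The bound in \eqref{X1} holds outside $E$. Let $E'$ be the union of the open balls with centre $z\in E$ and radius $\jb z/2$. Choose $\psi\ge0$ with $\psi\ge1$ on the unit ball: in case (b) with $\hat\psi\in\D_{(\nu)}$, and in case (c) $\psi(z)=e^{1-|z|^2}$.

Fix $\lambda$ and a large $\mu$. Take $\Phi_R$ from Corollary~\ref{kernel}, with $\mu$ in the place of $\lambda$. Then $\int|\Phi_R|^2\psi\ge1/H$. Put
\[
\Psi=\frac{|\Phi_R|^2\psi}{\int|\Phi_R|^2\psi},\qquad\phi=1_{E'}*\Psi,\qquad f=\phi F,\qquad g=(1-\phi)F .
\]
Call $\alpha$ \emph{small} if we are in case (b) or if $|\alpha|\le R^2$. In case (b) we use \eqref{PW} for $\nu$. In case (c) we use $|\partial^\gamma\psi(u)|\le H(H\sqrt{|\gamma|})^{|\gamma|}e^{-|u|^2/2}$. For small $\alpha$ we obtain, with some $\mu'$,
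\[
|\partial^\alpha\Psi(u)|\le C(HR)^{|\alpha|}e^{\sigma_{\mu'}(R)-\mu\Omega_R(u)-\mu\nu(u)}.
\]
Below, the factor $e^{\sigma_{\mu'}(R)}$ is always absorbed by \eqref{X1} or \eqref{X2}.

\emph{Estimate of $g$.} We have $1-\phi=1_{\R^{2d}\setminus E'}*\Psi$. At a point $z\in E$, this convolution involves $\Psi(u)$ only for $|u|\ge\jb z/2$, and so it supplies a factor $e^{-\mu\Omega_R(z)/H}$. Outside $E$, this factor is supplied by $F$. Hence $|\partial^\alpha g|\le C(HR)^{|\alpha|}e^{-\mu\Omega_R/H}$ for small $\alpha$. By Lemma~\ref{toG}, these derivatives contribute at most $C/R$ to $\|g\|_\lambda$.

In case (c), let $j=|\alpha|>R^2$. Since $|u|^2\le Hj$ on $E'$, we have
\[
|\partial^\alpha f(z)|\le C(H\sqrt j)^je^{-|z|^2/4}.
\]
The same bound holds for $\partial^\alpha F$ on $E$, while \eqref{X1} holds outside $E$. Now $\jb z^{\rho j}e^{-|z|^2/8}\le(H\sqrt j)^{\rho j}$. Since $\omega(t)=o(t^\theta)$, we also have
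\[
j^{(1+\rho)j/2}=(j^{1/\theta})^{\rho j}\le N_\mu(\rho j)e^{\mu\omega(j^{1/\theta})}\le Ce^jN_\mu(\rho j).
\]
So, for large $\mu$, these derivatives contribute at most $Ce^{-j}+C/R$. Thus $\|g\|_\lambda\le C/R$.

\emph{Estimate of $f$.} For $u\in E'$ and all $z$,
\[
\nu(R)\le H\big(\Omega_R(z)+\Omega_R(z-u)+1\big),\qquad\nu(z)\le H\big(\nu(R)+\nu(z-u)+1\big).
\]
We have $f(z)=\int_{E'}F(z)\Psi(z-u)\,du$. Hence \eqref{X2} gives
\[
|f(z)|\le Ce^{-\mu(\nu(R)+\nu(z))/H},\qquad|\hat f(\zeta)|\le Ce^{-\mu\nu(R)/H}.
\]
The function $F\,|\Phi_R(\cdot-u)|^2$ has spectrum in $|\zeta|\le8R$. So, for $|\zeta|\ge HR$, the transform $\hat f(\zeta)$ vanishes in case (b), and is at most $CR^He^{-|\zeta|^2/H}$ in case (c). Therefore $|f|_{\nu,\lambda}\le C/R$.

Finally, for fixed $R$ the sets $E$ and $E'$ are bounded. The same estimates, now using only the boundedness of the derivatives of $\Phi_R$, show that all the norms of $g$ in $\G$ and of $f$ in $\Sch_\nu$ are finite.
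\end{proof}

\begin{lema}\label{test}
There are $\lambda_1$ and $C$ with the following property. If $F\in X$ has spectrum in $|\zeta-\zeta_0|\le6R$, where $R\ge1$ and $|\zeta_0|\ge18R$, then
\[
|F(z)|\le C\|F\|_{X,\lambda_1}e^{-\min\{\Omega_R(z),\nu(R)\}} .
\]
\end{lema}

\begin{proof}
Write $F=g+f$ with $g\in\G$ and $f\in\Sch_\nu$. Let $\tilde\chi=\chi_{6R,\mu}(\cdot-\zeta_0)$, with $\mu$ large. Then $F=\tilde\chi(D)g+\tilde\chi(D)f$, and $\tilde\chi$ is supported in $|\zeta|\ge6R$. So $|\tilde\chi(D)f|\le C|f|_{\nu,2}e^{-\nu(R)}$. By Lemma~\ref{cut} and Proposition~\ref{fourier}, for some $\lambda_1\ge2$,
\[
|\partial^\beta(\tilde\chi\hat g)|\le C\|g\|_{\lambda_1}H^{|\beta|}N_\mu(|\beta|)R^{-|\beta|/\rho}e^{-\sigma_\mu(R)} .
\]
Lemma~\ref{inv} then gives $|\tilde\chi(D)g|\le C\|g\|_{\lambda_1}e^{-\Omega_R}$.
\end{proof}

\subsection{Composition of pseudodifferential operators}

\begin{theo}\label{main}
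Let $\omega$ be a weight function, $0<\rho\le1$, $\tau\in\R$, and let $\nu$ be admissible. The following assertions are equivalent.
\begin{enumerate}
\item For all $m_1,m_2\in\R$, $p\in\GS^{m_1,\omega}_\rho$ and $q\in\GS^{m_2,\omega}_\rho$, there are $c\in\GS^{m_1+m_2,\omega}_\rho$ and $f\in\Sch_\nu(\R^{2d})$ such that
\[
\Op_\tau(p)\Op_\tau(q)=\Op_\tau(c)+\Op_\tau(f),\qquad c\approx\sum c_j(p,q)\ \text{ in order }m_1+m_2 .
\]
\item $p\sh_\tau q\in\GS^\infty+\Sch_\nu$ for all $p,q\in\G$.
\item Condition \eqref{cond} holds for some $\lambda\ge1$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (1) implies (2). Since $\overline{p\sh_\tau q}=\bar q\sh_{1-\tau}\bar p$, we may assume $\tau\ne1$.

\emph{First step: reduction of $(3)\Rightarrow(1)$.} By Propositions~\ref{split}, \ref{expansion} and \ref{mixed}, it suffices to prove that $p\sh q\in X$ for $p,q\in\G$. Decompose both symbols by Corollary~\ref{dyadic}. Let $F$ be $p_R\sh q_r$ or $p_r\sh q_R$, with $r\le R$. We shall prove that $\|F\|_{X,\lambda}\le C/R$ for every $\lambda$. For each $R$ there are $O(\log2R)$ such terms, so the double series then converges in $X$. Its sum is $p\sh q$ by \eqref{prod}. We treat $F=p_R\sh q_r$; the other order is symmetric.

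Put $K=4\|B\|\ge2$. By \eqref{prod},
\[
F(z)=(2\pi)^{-2d}\int_{|\eta|\le2r}p_R(z+B\eta)\hat q_r(\eta)e^{iz\eta}d\eta .
\]
We have $\|\hat q_r\|_{L^1}\le C$, and $\jb{z+B\eta}\ge\jb z/2$ if $\jb z\ge Kr$. So \eqref{pR} gives, for every $\lambda$,
\begin{equation}\label{F1}
|\partial^\alpha F(z)|\le C(HR)^{|\alpha|}e^{-\sigma_\lambda(R)-\lambda\Omega_R(z)}\qquad\text{if }\jb z\ge Kr .
\end{equation}
Without the factor $e^{-\lambda\Omega_R(z)}$, this holds for all $z$.

\emph{Second step: the region $\jb z\le Kr$.} We claim that, unless $\tau=\frac12$ and $r\ge R/4$,
\begin{equation}\label{F2}
|\partial^\alpha F(z)|\le C(HR)^{|\alpha|}\exp\Big(-\sigma_\lambda(R)-\lambda\omega\big(\ell_\tau(\jb z,R)\,r^{1/\rho}\big)\Big)
\end{equation}
for every $\lambda$ and all $z$. For $\tau\notin\{0,\frac12\}$, this follows from the first step, since $\omega(r^{1/\rho})\le\sigma_1(R)$. For $\tau=0$,
\[
F(x,\xi)=(2\pi)^{-d}\iint p_R(x,\xi+a)\,q_r(y,\xi)\,e^{i(x-y)a}\,dy\,da .
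\]
One of $\jb{(x,\xi+a)}$ and $\jb{(y,\xi)}$ is at least $\jb z/2$. So \eqref{F2} follows from \eqref{pR} and Leibniz's rule.

For $\tau=\frac12$ we have $\eta\cdot B\eta=0$, and hence
\[
\hat F(\zeta)=\int p_R(u)\,q_r(u+B^t\zeta)\,e^{-iu\zeta}du .
\]
As $|B^t\zeta|=|\zeta|/2$, one of $\jb u$ and $\jb{u+B^t\zeta}$ is at least $\jb\zeta/4$. Thus, for every $\mu$,
\begin{equation}\label{Weyl}
|\hat F(\zeta)|\le Ce^{-\sigma_\mu(R)-\mu\Omega_r(\zeta)} .
\end{equation}
If $r\le R/8$, the spectrum of $F$ lies in $R/4\le|\zeta|\le4R$, and \eqref{F2} follows.

In the exceptional case $\tau=\frac12$, $r\ge R/4$, we have $R|\zeta|^{1/\rho}\le H\jb\zeta r^{1/\rho}$ on the spectrum. For $\jb z\le KR$ and $j=|\alpha|$, \eqref{Weyl} with large $\mu$ gives
\[
\jb z^{\rho j}|\partial^\alpha F(z)|\le\int\big(H\jb\zeta r^{1/\rho}\big)^{\rho j}|\hat F(\zeta)|\,d\zeta\le CN_\lambda(\rho j)e^{-\sigma_\mu(R)}\le\frac CRN_\lambda(\rho j)e^{-\lambda\omega(\jb z)} .
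\]
Together with \eqref{F1} and Lemma~\ref{toG}, this gives $\|F\|_\lambda\le C/R$.

In the other cases, let $\jb z\le Kr$. Apply \eqref{cond}, with its parameter called $\lambda_0$, to the pair $r'=\min\{\jb z,r\}$ and $R$. Since $r'\ge\jb z/K$,
\[
\min\{\Omega_R(z),\nu(R)\}\le H\Big(\sigma_{\lambda_0}(R)+\lambda_0\omega\big(\ell_\tau(\jb z,R)\,r^{1/\rho}\big)+\lambda_0\Big).
\]
So \eqref{F1} and \eqref{F2} imply \eqref{X1} and \eqref{X2}. Lemma~\ref{inX} now completes the proof of $(3)\Rightarrow(1)$.

\emph{Third step: $(2)\Rightarrow(3)$.} Condition \eqref{cond} holds for $\nu=\omega$, so the previous steps give $\G\sh\G\subset\Sch_\omega$. By (2) and the last assertion of Proposition~\ref{split}, $\sh$ maps $\G\times\G$ into $X$. We have $\sup|p\sh q|\le\|\hat p\|_{L^1}\|\hat q\|_{L^1}$, so the closed graph theorem shows that this map is separately continuous. As the spaces are Fr\'echet, it is continuous. Thus there are $\lambda_2$ and $C$ with
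\begin{equation}\label{cont}
\|p\sh q\|_{X,\lambda_1}\le C\|p\|_{\lambda_2}\|q\|_{\lambda_2},\qquad p,q\in\G .
\end{equation}

Let $1\le r\le R$, and let $e_1\in\R^d$ be a unit vector. If $\tau\in\{0,\frac12\}$, put $\eta_1=(18Re_1,0)$ and $\eta_2=(re_1,0)$. For the other values of $\tau$, it suffices to prove \eqref{cond} for $r=R$. We then put
\[
\eta_1=\big(A(1-\tau)Re_1,0\big),\qquad\eta_2=(-A\tau Re_1,0),\qquad A=\frac{18}{|1-2\tau|}.
\]
Let $z_0=-B\eta_2$ and $v=z_0+B^t\eta_1$. Since $B(a,0)=(0,(1-\tau)a)$ and $B^t(a,0)=(0,-\tau a)$, we have in all cases
\begin{equation}\label{geom}
|\eta_1+\eta_2|\ge18R,\qquad|z_0|\ge r/H,\qquad\jb v\le H\ell_\tau(r,R).
\end{equation}
Take $\Phi_R$ and $\Phi_r$ from Corollary~\ref{kernel}, for a parameter which is large compared with $\lambda_2$. Define
\[
p(u)=e^{i\eta_1u}|\Phi_R(u)|^2,\qquad q(u)=e^{i\eta_2u}\Phi_r(u-v).
\]
These symbols lie in $\G$ by \eqref{PW}. We have $\Omega_r(u)\le H(\Omega_r(u-v)+\Omega_r(v)+1)$. So Lemma~\ref{toG} gives $\mu$ and $C$, independent of $r$ and $R$, with
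\[
\|p\|_{\lambda_2}\le Ce^{\sigma_\mu(R)},\qquad\|q\|_{\lambda_2}\le Ce^{\sigma_\mu(R)+\mu\Omega_r(v)} .
\]
In \eqref{prod} at $z=z_0$, substitute $\eta+\eta_2$ for $\eta$. By the choice of $v$ the phase is constant, and hence
\[
|p\sh q(z_0)|=(2\pi)^{-2d}\int|\Phi_R(B\eta)|^2\chi_r(\eta)\,d\eta\ge1/H .
\]
For the last inequality, integrate only over $|\eta|\le1/(2R\|B\|)$.

The spectrum of $p\sh q$ lies within distance $6R$ of $\eta_1+\eta_2$. Lemma~\ref{test} and \eqref{cont} therefore give
\[
\min\{\Omega_R(z_0),\nu(R)\}\le2\sigma_\mu(R)+\mu\Omega_r(v)+C .
\]
By \eqref{geom} and $(\alpha)$, this implies \eqref{cond}.
\end{proof}

\subsection{The transpose operator}

Let $J_t=e^{itD_x\cdot D_\xi}$. The formula for $U_\eta$ shows that $\Op_{\tau+t}(p)=\Op_\tau(J_tp)$. The transpose of $\Op_\tau(p)$ is $\Op_{1-\tau}(\tilde p)=\Op_\tau(J_{1-2\tau}\tilde p)$, where $\tilde p(x,\xi)=p(x,-\xi)$. So the next theorem covers every change of quantization, and the transpose for $\tau\ne\frac12$.

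\begin{theo}\label{transp}
Let $t\ne0$ and let $\nu$ be admissible. The following assertions are equivalent.
\begin{enumerate}
\item For all $m$ and $p\in\GS^m$, we have $J_tp=c+f$, where $f\in\Sch_\nu$ and $c\approx\sum\frac{(it)^j}{j!}(D_x\cdot D_\xi)^jp$ in order $m$.
\item $J_t\G\subset\GS^\infty+\Sch_\nu$.
\item There is $\lambda\ge1$ such that $\min\{\omega(R^{1+1/\rho}),\nu(R)\}\le\sigma_\lambda(R)+\lambda$ for all $R\ge1$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (3). The function $J_tp^0$ is the sum of its power series in $t$. The proof of Proposition~\ref{expansion}, with one factor instead of two, gives the expansion for $J_tp^0$. For a dyadic piece $p_R$ of $p^\infty$,
\begin{equation}\label{Jt}
J_tp_R(x,\xi)=(2\pi)^{-d}\int_{|a|\le2R}\int p_R(y,\xi+ta)\,e^{i(x-y)a}\,dy\,da .
\end{equation}
The same formula holds with the roles of $x$ and $\xi$ interchanged. Let $K=2+8|t|$. If $\jb z\ge KR$, then one of $|x|$, $|\xi|$ is at least $\jb z/2\ge4|t|R$. So \eqref{pR} gives \eqref{X1} for $F=J_tp_R$. It also gives $|\partial^\alpha F|\le C(HR)^{|\alpha|}e^{-\sigma_\lambda(R)}$ everywhere, and with (3) this yields \eqref{X2}. By Lemma~\ref{inX}, $J_tp^\infty\in X$. This proves (1), which implies (2).

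Assume (2). As in the third step above, $J_t:\G\to X$ is continuous. Let $|a_0|=18R$, take $\Phi_R$ from Corollary~\ref{kernel} in dimension $d$, and put
\[
p(x,\xi)=e^{ia_0x}\Phi_R(x)|\Phi_R(\xi)|^2 .
\]
As before, $\|J_tp\|_{X,\lambda_1}\le Ce^{\sigma_\mu(R)}$ for some $\mu$. The spectrum of $J_tp$ lies within distance $6R$ of $(a_0,0)$. By \eqref{Jt}, with $a$ ranging over $\R^d$,
\[
J_tp(0,-ta_0)=(2\pi)^{-d}\int\chi_R(a)|\Phi_R(ta)|^2da\ge1/H .
\]
Lemma~\ref{test} at the point $(0,-ta_0)$ gives (3).
\end{proof}

\subsection{Consequences and examples}

Since $\omega(R)\le\omega(R^{1/\rho})\le\sigma_1(R)$, we obtain the following extension of \cite[Proposition 5.5 and Theorem 5.7]{AJ}. Note that \eqref{old} implies $\omega(t)=o(t^\rho)$, and that $\rho\le\theta$.

\begin{cor}
For all $\omega$, $\rho$ and $\tau$, assertion (1) of Theorems~\ref{main} and \ref{transp} holds with $\nu=\omega$. If $\omega(t)=o(t^\theta)$, it holds with $\nu(t)=\omega(t^{1/\rho})$.
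\end{cor}

Theorem~\ref{main} with $\nu\equiv\infty$ decides, for every weight, whether $\GS^\infty$ is an algebra under $\sh_\tau$. We now make this more explicit. Put $\varepsilon=1/\rho-1$ if $\tau=\frac12$, and $\varepsilon=1/\rho$ otherwise. Then $\varepsilon>0$ unless $(\rho,\tau)=(1,\frac12)$, and
\begin{equation}\label{eps}
\ell_\tau(r,R)\,r^{1/\rho}\le(r/R)^\varepsilon\,rR^{1/\rho},\qquad1\le r\le R .
\end{equation}

\begin{cor}\label{algebra}
We have $\GS^{m_1}\sh_\tau\GS^{m_2}\subset\GS^{m_1+m_2}$ for all $m_1,m_2$ in each of these cases:
\begin{itemize}
\item[(i)] $(\rho,\tau)=(1,\frac12)$;
\item[(ii)] $\omega(t^2)=O(\omega(t))$;
\item[(iii)] $t^\theta=O(\omega(t))$.
\end{itemize}
If $\omega(t)=o(t^\theta)$ and both (i) and (ii) fail, then there are $p,q\in\G$ with $p\sh_\tau q\notin\GS^\infty$.
\end{cor}

\begin{proof}
In cases (i) and (ii), \eqref{cond} with $\nu\equiv\infty$ is immediate. In case (iii), take $t=R^{1+1/\rho}$ in \eqref{sigma}. Since $t^\theta=R^2$, we get $\sigma_\lambda(R)\ge\lambda\omega(t)-R^2\ge\omega(t)$ for large $\lambda$ and $R$. This gives \eqref{cond}.

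Conversely, suppose that $\omega(t)=o(t^\theta)$, that $\varepsilon>0$, and that \eqref{cond} holds with $\nu\equiv\infty$. Then $\kappa(t)=o(t^\theta)$. Fix $A>1$, and put $r=R/A$ and $T=A^{-1-\varepsilon}R^{1+1/\rho}$. For large $R$, \eqref{sigup} gives $\sigma_\lambda(R)\le2\lambda\omega(T)$. By \eqref{cond} and \eqref{eps}, $\omega(A^\varepsilon T)\le4\lambda\omega(T)$ for all large $T$.

As $A$ is arbitrary, $\omega(t)=O(t^a)$ for every $a>0$. Hence \eqref{sigup} applies with $T=R^{1/\rho}$, and $\sigma_\lambda(R)\le2\lambda\omega(R^{1/\rho})$ for large $R$. Now take $r=R^b$ with $b=\varepsilon/(1+\varepsilon)$. We get $\omega(R^{b+1/\rho})\le4\lambda\omega(R^{1/\rho})$ for large $R$, and (ii) follows by iteration.
\end{proof}

For instance, (ii) holds for weights equivalent to $\log^s(1+t)$, $s>1$. For the Gevrey weights, let $\Sigma_u$ denote the Gelfand--Shilov space of Beurling type, that is, $\Sch_\nu$ with $\nu(t)=t^{1/u}$.

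\begin{cor}
Let $\omega(t)=\max\{t^{1/s}-1,0\}$ with $s>1$, and let $(\rho,\tau)\ne(1,\frac12)$. Put
\[
s_*=\rho s\quad\text{if }\rho s\ge1,\qquad s_*=\frac{\rho(s-1)}{1-\rho}\quad\text{if }\rho s<1 .
\]
Then $\GS^\infty$ is an algebra under $\sh_\tau$ if and only if $\rho(2s-1)\le1$, that is, $s_*\le\frac12$. If $\rho(2s-1)>1$ and $\frac12<u\le s$, then the remainder in Theorem~\ref{main}(1) can always be taken in $\Sigma_u$ if and only if $u\ge s_*$.
\end{cor}

\begin{proof}
The inequality $\rho(2s-1)\le1$ means $1/s\ge\theta$. So the first assertion follows from Corollary~\ref{algebra}.

Let $\rho(2s-1)>1$. Then $\nu(t)=t^{1/u}$ is admissible, by (c). Since $\kappa(t)\asymp t^{1/s}$ for large $t$, we find that, for large $R$,
\[
\sigma_\lambda(R)\asymp R^{1/(\rho s)}+R^{(1-\rho)/(\rho(s-1))}\asymp R^{1/s_*}.
\]
Thus \eqref{cond} holds if $u\ge s_*$.

For the converse, note that $b_0=s/s_*-1/\rho$ lies in $[0,1)$. Take $r=R^b$ with $b$ slightly larger than $b_0$. By \eqref{eps}, the right-hand side of \eqref{cond} is $O(R^{1/s_*})$, while $\omega(rR^{1/\rho})/R^{1/s_*}\to\infty$. So \eqref{cond} forces $R^{1/u}=O(R^{1/s_*})$, that is, $u\ge s_*$.
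\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} A. Abdeljawad, M. Cappiello and J. Toft, \emph{Pseudo-differential calculus in anisotropic Gelfand--Shilov setting}, arXiv:1805.03497.

\bibitem{A} V. Asensio, \emph{Quantizations and global hypoellipticity for pseudodifferential operators of infinite order in classes of ultradifferentiable functions}, arXiv:2104.09198.

\bibitem{AJ} V. Asensio and D. Jornet, \emph{Global pseudodifferential operators of infinite order in classes of ultradifferentiable functions}, arXiv:1902.02112.

\bibitem{Ba} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. 1 (1953), 137--152.

\bibitem{Bj} G. Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. 6 (1966), 351--407.

\bibitem{BJO} C. Boiti, D. Jornet and A. Oliaro, \emph{Regularity of partial differential operators in ultradifferentiable spaces and Wigner type transforms}, J. Math. Anal. Appl. 446 (2017), 920--944.

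\bibitem{BBMT} J. Bonet, R. W. Braun, R. Meise and B. A. Taylor, \emph{Whitney's extension theorem for nonquasianalytic classes of ultradifferentiable functions}, Studia Math. 99 (1991), 155--184.

\bibitem{BMT} R. W. Braun, R. Meise and B. A. Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. 17 (1990), 206--237.

\bibitem{CT} M. Cappiello and J. Toft, \emph{Pseudo-differential operators in a Gelfand--Shilov setting}, arXiv:1505.04096.

\bibitem{CoT} S. Coriasco and P. M. Tokoro, \emph{Gelfand--Shilov spaces and operators with ultradifferential weighted symbols on non-compact manifolds}, arXiv:2606.27327.

\bibitem{FGJ} C. Fern\'andez, A. Galbis and D. Jornet, \emph{Pseudodifferential operators on non-quasianalytic classes of Beurling type}, Studia Math. 167 (2005), 99--131.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

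\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions?}, arXiv:math/0208233.

\bibitem{P} B. Prangoski, \emph{Pseudodifferential operators of infinite order in spaces of tempered ultradistributions}, arXiv:1303.6064.

\bibitem{R} A. Rainer, \emph{Ultradifferentiable extension theorems: a survey}, arXiv:2107.01061.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{So} M. A. Soloviev, \emph{Algebras with convergent star products and their representations in Hilbert spaces}, arXiv:1312.6571.

\bibitem{Z} L. Zanghirati, \emph{Pseudodifferential operators of infinite order and Gevrey classes}, Ann. Univ. Ferrara Sez. VII 31 (1985), 197--219.

\end{thebibliography}

\end{document}
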